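\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Classification of charged Lifshitz black holes with quadratic corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dimension $D\geq5$ and dynamical exponent $z>1$, we determine all the electrically charged, planar Lifshitz solutions with one metric function of Einstein-Maxwell theory with general quadratic-curvature corrections. They form exactly seven families. Four were found by Bravo-Gaete and Hassa\"ine, who argued that the metric function can contain only one power of the radius. The other three contain two powers. One has $z=(D-2)/2$ and includes black holes with two horizons and positive mass and entropy for $7\leq D\leq19$. Another has $D=6$, $z=2$ and two independent integration constants. The last has $z=5(D-2)$ and no horizon. The new black holes require a negative Einstein-Hilbert coupling, so for positive coupling we obtain a uniqueness theorem for the four known families.
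\end{abstract}
\maketitle

\section{Introduction}

Lifshitz spacetimes were proposed in \cite{KLM} as gravity duals of fixed points with the scaling $t\to\lambda^zt$, $\vec x\to\lambda\vec x$. Quadratic-curvature terms can support them without matter, and several exact black holes are known in this setting. These include the $z=3$ solution of new massive gravity \cite{NMG}, its higher-dimensional relatives \cite{AGGH}, and solutions of four-dimensional conformal gravity \cite{LPPV}. Charged black holes were constructed by Fan and L\"u \cite{FL} and by Bravo-Gaete and Hassa\"ine \cite{BH} for the action
\begin{equation}\label{action}
S=\int d^Dx\sqrt{-g}\Big[\frac{1}{2\kappa}\big(R-2\Lambda+\beta_1R^2+\beta_2R_{\mu\nu}R^{\mu\nu}+\beta_3R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\big)-\frac14F_{\mu\nu}F^{\mu\nu}\Big].
\end{equation}
With unit Lifshitz radius and $n=D-2$, the ansatz of \cite{BH} is
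\begin{equation}\label{ansatz}
ds^2=-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}+r^2\sum_{i=1}^ndx_i^2,\qquad F_{rt}=Q\,r^{z-n-1},\qquad \lim_{r\to\infty}f(r)=1 .
\end{equation}
One field equation is linear in $f$ and allows up to four powers of $r$. It is stated in \cite{BH} that the other equations leave only one of them, and four families are then derived. The second of these also appears in \cite{FL}.

The reduction to one power is not valid in general, because the square of one power can cancel against another power. Here we solve the problem without that reduction.

\begin{theorem}
Let $D\geq5$, $z>1$ and $Q\neq0$. For arbitrary couplings, every solution of (\ref{action}) of the form (\ref{ansatz}) belongs to one of the following families, under the conditions on the couplings given in Sec.~\ref{sec:new}.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Family & $f$ & $z$ & $D$\\\hline
I & $1-\mu r^{-n}$ & free & any\\
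II & $1-\mu r^{-2n}$ & free & any\\
III & $1-\mu r^{-2n}$ & $n+1$ & any\\
IV & $1-\mu r^{-2n}$ & $3n$ & any\\\hline
V & $1-\mu r^{-n/2}+k\mu^2r^{-n}$ & $n/2$ & $D\neq6$\\
VI & $1-\mu r^{-2n}+\hat k\mu^2r^{-4n}$ & $5n$ & any\\
VII & $1+\mu_1r^{-4}+\mu_2r^{-8}$ & $2$ & $D=6$\\\hline
\end{tabular}
\end{center}
Here $\mu,\mu_1,\mu_2$ are integration constants, and $k,\hat k$ are given in (\ref{V}) and (\ref{VI}).
\end{theorem}

Families I--IV are the families A--D of \cite{BH}. To our knowledge, families V--VII and the completeness of the list are new. Two-power neutral solutions were obtained in \cite{AGGH} for a Lagrangian that is a perfect square in $R$, a degenerate case that differs from the ones found here.

In Sec.~\ref{sec:red} we reduce the field equations and give general formulas for the thermodynamic quantities. Section~\ref{sec:new} presents the new solutions, Sec.~\ref{sec:proof} proves that there are no others, and Sec.~\ref{sec:end} contains our conclusions. One finite part of the proof is placed in the appendix.

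\section{Reduced equations, mass, entropy and electric charge}\label{sec:red}

A prime or $\partial$ denotes $d/d\rho$, with $\rho=\ln r$. We set
\begin{gather*}
w=z+n,\qquad c=2z-2,\qquad N=2z^2+n(3z-2),\qquad s_0=2zw+n(n+1),\\
\beta=\beta_1+\tfrac12\beta_2+\beta_3,\qquad \Gamma=n(\beta_2+4\beta_3).
\end{gather*}
The quadratic terms in (\ref{action}) equal $\alpha R^2+\gamma\frac{n+1}{n-1}\mathrm{Weyl}^2+\lambda\mathcal L_{\rm GB}$, where $\mathcal L_{\rm GB}$ is the Gauss-Bonnet density and
\[
\gamma=\frac{\Gamma}{4(n+1)},\qquad\alpha=\beta-\gamma,\qquad\lambda=\beta_3-\frac{\Gamma}{4(n-1)}.
\]
To vary the action, replace $r^{2z}$ by $e^{2\varphi(\rho)}$ and write $z=\varphi'$. Then $R=-\mathcal R$ and $\mathrm{Weyl}^2=\frac{n-1}{n+1}W^2$, with
\[
\mathcal R=f''+(3z+2n)f'+(s_0+2z')f,\qquad W=f''+(3z-2)f'+2(z^2-z+z')f .
\]
Up to a total derivative, the reduced Lagrangian is
\[
\frac{e^{\varphi+n\rho}}{2\kappa}\big[\alpha\mathcal R^2+\gamma W^2-(z-1)h\big]+\frac12e^{n\rho-\varphi}A_t'^2,\qquad
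h=-\frac{2\Lambda}{n+1}-nf+n(n-1)(n-2)\lambda f^2 .
\]
We vary $f$ and $\varphi$ and then take $z$ constant. Define $h_f=dh/df$, $g=f'+cf$ and $\Sigma=h_f+2n(\alpha\mathcal R+\gamma W)$. The two equations are equivalent to
\begin{align}
\mathcal E&:=2\alpha[\mathcal R''-z\mathcal R'-n(z-1)\mathcal R]+2\gamma[W''+(2n+2-z)W'+n(n+2-z)W]-(z-1)h_f=0,\label{E}\\
C&:=(n+1)h+g\Sigma+\gamma(2gW'-W^2)+\alpha[2(f'+2wf)\mathcal R'+2n(n+1)f\mathcal R-\mathcal R^2]=\kappa Q^2e^{-2n\rho}.\label{C}
\end{align}
The remaining Einstein equation follows from the Bianchi identity. The condition $f\to1$ imposes the vacuum relations (see also \cite{AGGH})
\begin{equation}\label{vac}
2(n-1)(n-2)\beta_3=1-2s_0\beta+(2z+n-1)\Gamma,\qquad 4\Lambda=4(n-1)(n-2)zw\beta_3-s_0 .
\end{equation}
Thus $(z,\beta,\Gamma)$ determine $\Lambda$ and all the $\beta_i$. Equation (\ref{E}) becomes
\begin{equation}\label{p}
p(-\partial)(f-1)=0,\qquad p(\chi)=2\beta x(x+N)-(3z-2)\Gamma x-n(z-1),\qquad x=x_\chi:=\chi(w-\chi).
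\end{equation}
The roots of $p$ come in \emph{conjugate} pairs $\chi$ and $\bar\chi=w-\chi$. Neither $0$ nor $w$ is a root.

Next let $K=\Gamma f(W'+nW)-g\Sigma$. Differentiation gives
\[
C'+K'+wK=(f'+2wf)\,\mathcal E .
\]
Hence, given (\ref{vac}) and (\ref{p}), Eq.~(\ref{C}) is equivalent to
\begin{equation}\label{K}
K=m\,e^{-w\rho}+\frac{2n\kappa Q^2}{z-n}\,e^{-2n\rho}
\end{equation}
for some constant $m$. For $z=n$, the factor $1/(z-n)$ is replaced by $\rho$. The quantity $m$ is the Noether charge of the scaling symmetry of the reduced action, a device used for planar black holes in \cite{BT,HJPY}.

Using $W=g'+zg$ and (\ref{vac}), we can write
\begin{gather}
K=\Gamma(\partial+w)(ff''-f'^2)+gV,\qquad V:=\Gamma(f''+wf'+nzf)-\Sigma=\tau(-\partial)(f-1),\label{KV}\\
\tau(\chi)=\Gamma\chi(\chi-z-2n)-2n\beta\chi(\chi-3z-2n)-n.\label{tau}
\end{gather}
At a root of $p$, Eq.~(\ref{tau}) is equivalent to
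\begin{equation}\label{onshell}
(z-1)\tau=\chi\,[\Gamma Z-2\beta(\chi+z)s],\qquad Z=z(2z+n-1)-(2z-1)\chi,\qquad s=\chi^2-(3z+2n)\chi+s_0 .
\end{equation}
For $f=1+\sum_a\mu_ae^{-a\rho}$ we obtain
\begin{gather}
K=\sum_a\big[L(a)\mu_ae^{-a\rho}+(c-a)\tau(a)\mu_a^2e^{-2a\rho}\big]+\sum_{a<b}B(a,b)\mu_a\mu_be^{-(a+b)\rho},\label{exp}\\
L(a)=\Gamma a^2\bar a+c\,\tau(a),\qquad B(a,b)=\Gamma(w-a-b)(a-b)^2+(c-a)\tau(b)+(c-b)\tau(a).\nonumber
\end{gather}
So $f$ is a solution exactly when its exponents are roots of $p$ and (\ref{exp}) has the form (\ref{K}).

We will see that $z=n$ does not occur. Let $\Omega$ be the volume of the planar directions. The temperature, Wald entropy, charge and potential at a horizon $r_h$ are
\[
T=\frac{r_h^zf'(r_h)}{4\pi},\qquad S_W=-\frac{2\pi\Omega r_h^n}{n\kappa}\Sigma(r_h),\qquad \mathcal Q=\Omega Q,\qquad\Phi=-\frac{Qr_h^{z-n}}{z-n}.
\]
Since $K=-f'\Sigma$ at $r_h$, Eq.~(\ref{K}) gives $TS_W+\Phi\mathcal Q=\Omega m/(2n\kappa)$.

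The variation of the quasilocal mass \cite{KKY,GKY} is the Iyer-Wald surface integral. It is independent of the radius and equals $T\delta S_W+\Phi\delta\mathcal Q$ \cite{IW}. Rescaling $r$ in $f$ joins any solution to the vacuum, with $S_W,\mathcal Q\propto r_h^n$ and $T,\Phi\propto r_h^z$. Integrating along this path, we find
\begin{equation}\label{mass}
\mathcal M=\frac{n}{w}\,(TS_W+\Phi\mathcal Q)=\frac{\Omega m}{2\kappa w}.
\end{equation}
This is the Smarr formula observed in \cite{BH}, together with an expression for the mass that can be read off from (\ref{exp}).

\section{Three new classes of charged Lifshitz solutions}\label{sec:new}

For a single power $\chi$, the exponent $2n$ must be $\chi$ or $2\chi$. If $\chi=n$, we need $L(n)=0$. If $\chi=2n$, we need $\tau(2n)=0$, or $c=2n$, or $w=4n$. Together with $p(\chi)=0$, these are the conditions for families I, II, III and IV, respectively.

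\subsection{Massive black holes with $z=(D-2)/2$}

Take $z=n/2$ and the conjugate exponents $n/2$ and $n$. With $\Delta=3n^2-8n+16$, the conditions $p(n/2)=L(n/2)=0$ give
\[
\Gamma=\frac{8(n+1)(n-2)}{n\Delta},\quad\beta=\frac{3(n-2)}{n\Delta},\quad
\tau(n/2)=-\frac{2n^2(n+1)}{\Delta},\quad\tau(n)=-\frac{2n(5n-4)}{\Delta}.
\]
Equations (\ref{vac}) then give
\[
\beta_3=\frac{2(n+1)(n^2-3n+4)}{n(n-1)(n-2)\Delta},\qquad\Lambda=-\frac{n(3n^3-10n^2+52n-16)}{8\Delta}.
\]
The terms of (\ref{exp}) with exponents $n$, $2n$ and $w=3n/2$ fix $k$, $Q$ and $\mathcal M$:
\begin{equation}\label{V}
k=\frac{n(n+1)(n-4)}{2(n-2)(2n^2-3n+4)},\qquad\kappa Q^2=-\frac{n(5n-4)}{\Delta}k^2\mu^4,\qquad
\mathcal M=\frac{\Omega(n^2-28n+16)}{3\kappa\Delta}k\mu^3 .
\end{equation}
This is family V. It requires $\kappa<0$, the sign also used in \cite{BH} for new massive gravity. For $n=4$ the charge vanishes.

The discriminant $1-4k$ has the sign of $-n^2+18n-8$. Hence there is one horizon for $D=5$, there are two for $7\leq D\leq19$ and $\mu>0$, and there is none for $D\geq20$. In terms of $y=\mu r_h^{-n/2}$, which solves $1-y+ky^2=0$,
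\[
T=\frac{n(2-y)}{8\pi}r_h^{n/2},\qquad S_W=-\frac{4\pi\Omega}{\kappa\Delta}\big[n(2n-7)-(n-2)^2y\big]r_h^n,\qquad\Phi=\frac{2Q}{n}r_h^{-n/2}.
\]
For $7\leq D\leq19$ the outer horizon has $1<y<2$. For $n=5,6,7$ we have $k<2/9$ and so $y<3/2$. It follows that $\mathcal M$, $T$ and $S_W$ are all positive for $7\leq D\leq19$.

\subsection{Horizonless solutions with $z=5(D-2)$}

Take $z=5n$ and the conjugate exponents $2n$ and $4n$. The conditions $p(2n)=\tau(4n)=0$ give
\[
\Gamma=-\frac{9(9n+1)}{32n(6n+5)},\qquad\beta=-\frac{15n-1}{64n^2(6n+5)},\qquad\tau(2n)=\frac{n(21n-5)}{4(6n+5)} .
\]
The terms with exponents $4n$ and $2n$ yield
\begin{equation}\label{VI}
\hat k=\frac{(4n-1)(21n-5)}{18n(9n+1)},\qquad\kappa Q^2=-\frac{n(24n^2-55n+5)}{6n+5}\,\mu .
\end{equation}
This is family VI. Since $4\hat k>1$, the function $f$ has no zero, and the curvature singularity at $r=0$ is naked.

\subsection{Two-parameter black holes with $D=6$ and $z=2$}

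Take $n=4$, $z=2$, $\Gamma=1/8$ and $\beta=1/64$. The gravitational Lagrangian is then
\[
R+16+\tfrac1{32}R_{\mu\nu}R^{\mu\nu}+\tfrac1{24}\mathcal L_{\rm GB}.
\]
Here $p\propto(x-8)(x+16)$ has the roots $-2,2,4,8$, and $\tau(\chi)=(\chi-8)/2$. Therefore $L(4)=B(4,8)=\tau(8)=0$. For arbitrary $\mu_1$ and $\mu_2$, the metric function of family VII gives $K=4(\mu_1^2-4\mu_2)r^{-8}$. It is thus a solution, with
\[
\kappa Q^2=4\mu_2-\mu_1^2,\qquad m=0 .
\]
A horizon requires $\kappa<0$. Write $f=(1-a_+/r^4)(1-a_-/r^4)$ with $a_+>\max(a_-,0)$. Then
\[
T=\frac{a_+-a_-}{\pi\sqrt{a_+}},\qquad S_W=\frac{\pi\Omega(a_+-a_-)}{2\kappa},\qquad
\mathcal Q=\pm\frac{\Omega(a_+-a_-)}{\sqrt{-\kappa}},\qquad\Phi=\frac{Q}{2\sqrt{a_+}} .
\]
The first law $0=TdS_W+\Phi\,d\mathcal Q$ holds for independent variations of $a_+$ and $a_-$. The entropy is negative, as it is for families I and II whenever $z<n$.

The second parameter cannot be removed by a change of coordinates, since $R(r_h)=-40+8a_-/a_+$. The cases $a_-=0$ and $a_-=-a_+$ belong to families I and II, which have the same couplings at $D=6$, $z=2$. For $a_->0$ there is an inner horizon.

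\section{Completeness of the list}\label{sec:proof}

Throughout, $n\geq3$, $z>1$ and $Q\neq0$. By (\ref{p}), $f-1$ is a sum of terms $P_\chi(\rho)e^{-\chi\rho}$, with polynomials $P_\chi\neq0$ and roots $\chi$ of positive real part. We call these roots \emph{modes}. We call the exponents $w$ and $2n$ \emph{free}. By (\ref{K}), all other exponents cancel in $K$, while $2n$ must occur.

\subsection{Logarithms and complex exponents}

\begin{lemma}
Either $f-1$ is a single real power, or $\Gamma\neq0$ and $f-1$ is a sum of real powers without logarithms.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma=0$, so that $K=gV$. Order exponents by real part and then by imaginary part. Extreme terms multiply, and $g$ has the constant term $c$. The smallest exponent of $V$ is therefore both free and a root, so it is $2n\neq w$.

If $g$ is constant, then $f-1\propto r^{-c}$. Otherwise the largest exponents of $g$ and $V$ add up to $w$, and $w>2n$. The second solution of $p=0$ is $x=-N-x_{2n}<0$, which gives one negative root and one root above $w$. The latter could be a mode only if it were absent from both $g$ and $V$. It would then equal $c$, and (\ref{onshell}) would give $s(c)=(n+1)(n+4-2z)=0$. But then $c=n+2<w$.

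So the modes are among $2n$ and $z-n$. Moreover $\tau(z-n)\neq0$, because $s(z-n)=nz+4n^2+n$. This excludes a logarithm at the double root that occurs for $z=3n$. If $z-n\neq2n$ were a mode, its term in $K$ would have to cancel against the exponent $4n$. Then $z=5n$, and the exponent $8n$ would survive.

Suppose now that $\Gamma\neq0$. Then $L$ and $\tau$ have no common zero at a mode. Nonreal roots either have real part $w/2$ or form a quadruple $\chi,\chi^*,w-\chi,w-\chi^*$. Choose a nonreal mode $\chi$ with largest imaginary part and, among those, smallest real part. The exponents $\chi$ and $2\chi$ of $K$ arise from this mode alone. Their leading coefficients give $L(\chi)=\tau(\chi)=0$, which is impossible.

Finally, let $\chi$ be the smallest mode with $d=\deg P_\chi\geq1$. Either $\chi=w/2$ is the only multiple root, or $\chi$ and $\bar\chi$ are double and there are no other roots. The term $\rho^de^{-\chi\rho}$ gives $L(\chi)=0$, and the term $\rho^{2d}e^{-2\chi\rho}$ then gives $\chi=c$. By (\ref{KV}), this mode contributes to $\rho^{2d-1}e^{-2c\rho}$ with a coefficient proportional to $d\,\tau(c)\neq0$.

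The right side of (\ref{K}) can match this term only if $2c=w=2n$, which forces $n=2$. The only other possibility is a cancellation against a logarithmic mode $\bar c=2c$. But then $\rho^2e^{-w\rho}$ has a coefficient proportional to $B(c,\bar c)=(c-\bar c)\tau(c)\neq0$.
\end{proof}

In particular $w\neq2n$. Single powers were treated in Sec.~\ref{sec:new}, so we now assume $\Gamma\neq0$ and at least two modes.

\subsection{Auxiliary identities}

From now on we divide $\tau$, $L$ and $B$ by $\Gamma$, and we set $\epsilon=2\beta/\Gamma$. The definitions give
\begin{gather}
\tau(a)-\tau(b)=(a-b)\,[\sigma-z-2n+n\epsilon(3z+2n-\sigma)],\qquad\sigma=a+b,\label{diff}\\
B(c,b)=(c-b)\,[\tau(c)+x_c-x_b],\label{Bc}\\
cB(a,b)=ab\,[(a-c)\bar a+(b-c)\bar b]\qquad\text{if }L(a)=L(b)=0.\label{LL}
\end{gather}
Suppose that $\chi$ and another root are not conjugate, and let $x$ and $\tilde x$ be their values of $x$. Then (\ref{p}) and (\ref{onshell}) give
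\begin{gather}
\epsilon=\frac{3z-2}{X},\qquad\tau(\chi)=-\frac{\chi U}{(z-1)X},\qquad L(\chi)=-\frac{\chi H}{X},\qquad X=x+\tilde x+N\neq0,\label{NC}\\
U(\chi)=(z-1)\big[(z+2n-\chi)(x+2z^2)-2nz(3z-2)\big]-\tilde xZ,\qquad H(\chi)=2U-xX.\nonumber
\end{gather}
Three special values will be needed:
\begin{align}
H(n)&=2z\,[2z(z-1)(z-2n)-n(n-3)z-4n]-\tilde x\,[4z^2-(n+2)z+2n],\label{Hn}\\
H(w/2)&=2z(z-1)(z^2-3nz+4n)-x(z^2+w+x)-\tilde x(2z^2-z+n+x),\label{Hw}\\
H(z)&=-nz\,[6(z-1)^2+2n+2+3\tilde x].\label{Hz}
\end{align}
We also use the following facts about distinct modes.
\begin{enumerate}
\item[(a)] If $\tau(a)=\tau(b)=B(a,b)=0$, then $a$ and $b$ are conjugate.
\item[(b)] If $L(c)=0$, then $B(c,b)=(b-c)x_b\neq0$.
\item[(c)] If $c$ and $t$ are not conjugate and $\tau(t)=B(c,t)=0$, then $t=z$ or $t=w+c$. Indeed, (\ref{diff}) and (\ref{Bc}) give $\epsilon(z+2n+2-t)=1$, and (\ref{NC}) turns this into $(t-z)(t-w-c)=0$.
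\end{enumerate}

Call a mode $\chi$ \emph{isolated} if the exponents $\chi$ and $2\chi$ in (\ref{exp}) arise from it alone. Then $L(\chi)=0$ unless $\chi=2n$, and $\tau(\chi)=0$ unless $\chi\in\{c,n,w/2\}$. Hence an isolated mode lies in $\{n,2n,c,w/2\}$. The modes $n$ and $2n$ cannot both be isolated.

\begin{lemma}\label{lem:iso}
Two isolated modes are never conjugate.
\end{lemma}
\begin{proof}
The pair $\{c,2n\}$ would need $z=2-n$. The pair $\{c,n\}$ needs $z=2$. By (\ref{onshell}), $L(2)=0$ then gives $\epsilon=3/(4n+4)$, while $L(n)=0$ gives $\epsilon(n+2)(8-n)=6$. Together these give $(n-2)(n+4)=0$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $a$ and $2a$ be modes with $w\neq3a$ and $L(a)=B(a,2a)=(c-2a)\tau(2a)=0$. Then either $z=2$ and $a=n=4$, or $c=2a$ and $a<1/6$.
\end{lemma}
\begin{proof}
If $\tau(2a)=0$, then $B=2a^3(\bar a-c)/c$, so $n=a+z-2$ and $\tau(a)=-a^2$. With $Y=(2a-z)(a-4z+4)$ we have $U(2a)=2(z-1)Y$ and $X=(3z-2)^2-Y$. Thus $Y=0$, and (\ref{diff}) becomes
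\[
n(5z-4-a)=(3z-2)(3z-4).
\]
For $a=z/2$ this gives $n=0$. For $a=4z-4$ it gives $z=2$, and so $a=n=4$.

If $c=2a$, then $\tau(a)=-a(n+1)/2$, and (\ref{Bc}) gives $\tau(c)=a(2a-n-1)$. Equation (\ref{diff}) yields $\epsilon=(3n+1)/(4n^2+6n)$. Comparing with (\ref{NC}), where $X=(6n+7)a+n+2$, we get $a=(n^2-n-2)/(6n^2+9n+7)<1/6$.
\end{proof}

\subsection{Two modes}

\emph{Neither mode is twice the other.} Both modes are then isolated, so they are not conjugate. If one of them is $c\neq2n$, fact (b) forces their sum to be $2n$. It follows that in all cases one mode is $w/2\neq2n$, so that $H(w/2)=0$.

If the other mode is $c$, then $z=n+1$ or $z=(3n+4)/5$. If it is $n$, then (\ref{LL}) gives $11z^2-(2n+12)z-n^2-4n=0$, so $2<z<n+1$. In these cases $\tilde x>0$ and $z^2-3nz+4n<0$. Then $H(w/2)<0$ by (\ref{Hw}), a contradiction.

If the other mode is $2n\neq c$, then $\tau(2n)=0$, and $B=0$ reads
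\[
11z^3-(27n+12)z^2+(25n^2+24n)z-n^3-28n^2=0 .
\]
The left side increases with $z$. At $z=1+n/5$ it equals $[(14n-5)^3-4(6n+5)^3]/625>0$, so $z<1+n/5$. On the other hand, $U(2n)=0$ and $w^2\leq(n+1)(z^2+n)$ give
\[
3n-1-2z+\frac{n-1}{z-1}=8z\Big[1-\frac{2(z^2+n)}{w^2}\Big]\leq8z\,\frac{n-1}{n+1}.
\]
For $z\leq1+n/5$, the first expression exceeds the last by at least $n-\frac{14}5-\frac5n+\frac{64}{5(n+1)}>0$. This is a contradiction.

\emph{The modes are $a$ and $2a$, with $w=3a$.} Here $a\in\{n/2,n,2n\}$. The first value gives family V and the last gives family VI. For $a=n$ we have $z=2n$ and $\tau(2n)=L(n)=0$. By (\ref{onshell}) this means $\epsilon=1/(2n+2)$ and $4n^2-9n+2=0$, which is impossible.

\emph{The modes are $a$ and $2a$, with $w\neq3a$.} There are four positions for the exponent $2n$.

(i) $2n=2a$. If $w=4a$, then $H(n)=-2n^2(21n^2-17n+12)\neq0$, contradicting $L(a)=0$. Otherwise Lemma~\ref{lem:res} gives family VII.

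(ii) $2n=3a$. Here $L(a)=0$. If $w=4a$, then $H(a)=-\frac34a^2(153a^2-92a+40)\neq0$. Otherwise $(c-2a)\tau(2a)=0$, and we use
\[
U(a)=z(c-2a)Y,\qquad U(2a)=z(c-a)Y,\qquad Y=z^2-3az-\tfrac14a^2+3a .
\]
Since $\tau(a)\neq0$, we have $c\neq2a$ and $Y\neq0$. Hence $\tau(2a)=0$ and $c=a$. The exponent $2a$ then requires $L(2a)=0$, which is incompatible with $\tau(2a)=0$.

(iii) $2n=4a$. Here $L(a)=B=0$, $a\geq3/2$, and
\[
H(a)=4z^3(z-5a-1)+3a(10-a)z^2-4a(a^2+2a+4)z-a^3(a+2).
\]
For $z\leq3a$ this is less than $-az[8z^2-(30-3a)z+4a^2+8a+16]<0$. Hence $z>3a\geq a+2$. Now $B=0$ reads $c(c-a)\tau(2a)=2a^3(z-a-2)$, so $\tau(2a)>0$. However, $\tau(a)<0$ and $X>0$, while (\ref{diff}) gives
\[
X[\tau(2a)-\tau(a)]=-a\,[2z^3-7az^2+4a(a+2)z+a^3]<0 .
\]
This is a contradiction.

(iv) $2n=a$. Here $B=0$, $X=2z^2+9nz-14n^2-2n$, and
\[
\tfrac12U(4n)=(n+1-z)z(5n-z)w+2n(z^2-z-4n^2).
\]
The exponent $4a$ leaves three options.
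\begin{itemize}
\item If $w=4a$, then $z=7n$. Equations (\ref{NC}) and (\ref{diff}) give $\tau(4n)<-5n^2$ and $\tau(2n)<-3n^2$, so $B<0$.
\item If $c=2a$, then $z=2n+1$. Equations (\ref{NC}) and (\ref{Bc}) give $B=-12n^3(5n+1)/X\neq0$.
\item If $\tau(4n)=0$, then $U(4n)=0$, and (\ref{diff}) gives
\[
XB=-12n^3\,[7(z-n)(z-2n)-6z+10n].
\]
The zeros of the bracket lie in $(n+\frac12,n+\frac23)$ and $(2n,2n+1)$. On the first interval $z<11n/9$, so $\frac12U(4n)<(\frac{3740}{729}+\frac{22}{9}-8)n^3<0$. On the second, $\frac12U(4n)<-6n^2(n-1)(3n-1)+4n^2<0$.
\end{itemize}
None of the three options is possible.

\subsection{Three modes}

Since $p$ has at most four roots, two of the modes $a<b<t$ are conjugate. Exponents in (\ref{exp}) can coincide only through one of the relations
\[
b=2a,\qquad t=2a,\qquad t=2b,\qquad t=a+b,\qquad a+t=2b .
\]
If none holds, Lemma~\ref{lem:iso} is violated. If two or more hold, the modes are proportional to $(1,2,3)$, $(1,2,4)$ or $(2,3,4)$. These patterns are excluded in the appendix.

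Assume then that exactly one relation holds. No isolated mode can be $w/2$, since that would produce a second coincidence.

\emph{The modes are $u$, $2u$ and an isolated $v$.} If $v=c\neq2n$, fact (b) forces $\{u+c,2u+c\}=\{w,2n\}$. Otherwise $v\in\{n,2n\}$. In both cases the exponents $u$, $2u$ and $4u$ are not free, and $2n\neq3u$.

If $w\neq3u$, Lemma~\ref{lem:res} applies. Since $u\neq n$, it gives $c=2u$ and $u<1/6$. Then $v\in\{w-u,w-2u\}=\{n+1,n+1-u\}$, which is neither $n$ nor $2n$.

If $w=3u$, then $v\in\{n,2n\}$ and $B(u,v)=B(2u,v)=0$. For $v=n$, Eq.~(\ref{LL}) gives $(7z-2n)(4z+n)=6(2n+5z)$. Thus $15/2<7z-2n<12$, and so $(n+2)/4<z<2n$. Since $\tilde x=2u^2>0$, Eq.~(\ref{Hn}) gives $H(n)<0$, a contradiction.

For $w=3u$ and $v=2n$, each of $v$ and $2u$ either equals $c$ or is a zero of $\tau$. By (a), one of them equals $c$, and by (c) the other equals $z$ or $w+c$. Together with $w=3u$, these options force $n\leq1$.

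In the two remaining cases there are two isolated modes. They must be $c\neq2n$ and some $v\in\{n,2n\}$.

\emph{The modes are $a$, $b$ and $t=a+b$.} Relabel the isolated modes $a$ and $b$ so that $w=a+t$. Then $\tau(t)=B(b,t)=0$. The choice $b=c$ contradicts (b), and $b=2n$ contradicts (a). If $b=n$, then $a=c=2/3$ and $B(n,t)=(c-n)c^2+2n^3>0$.

\emph{The modes are $c$, $v$ and their midpoint $b$.} Fact (b) forces $b=\bar c$. We also need $L(b)=0$, that is $\tau(b)=-b^2$, and $B(b,v)=0$. For $v=n$, the two terms in (\ref{LL}) have the same sign, so $B\neq0$. For $v=2n$, we find $B(b,v)=(v-c)vc\neq0$.

\subsection{Four modes}

The modes are $a<b<\bar b<\bar a$. Suppose first that they are equally spaced. By Lemma~\ref{lem:iso}, $a$ and $\bar a$ are not both isolated. The modes are therefore proportional to $(1,2,3,4)$, $(2,3,4,5)$ or $(3,4,5,6)$, and these patterns are excluded in the appendix.

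Otherwise the exponents $\bar a+b$, $2\bar b$, $\bar a+\bar b$ and $2\bar a$ all exceed $w$ and are distinct. Each arises only once, and at most one is free. The exponent $2\bar a$ requires $\bar a=c$, $\bar a=n$ or $\tau(\bar a)=0$.

Suppose $\bar a=c$. By (\ref{Bc}), $B(c,b)$ and $B(c,\bar b)$ vanish together, so both vanish. Either $\bar b=n$, or $\tau(\bar b)=0$ and (c) gives $\bar b=z$. In both cases $\tilde x=nz$, and (\ref{NC}) gives
\[
L(\bar c)=\frac{c\bar c\,(6\bar c+n^2-4)}{2n+2}\neq0 .
\]
This is impossible, because $\bar c=a<2n$ is the smallest exponent.

Suppose $\bar a=n$. Then $a=z$, and (\ref{Hz}) contradicts $L(a)=0$.

Hence $\tau(\bar a)=0$. If $2n\notin\{2\bar b,\bar a+\bar b\}$, then (a) and (c) give $\bar b=c$ and $\bar a=z$. Then $z>a=n$ and $b=n+2-z<a$, which is absurd. So $2n\in\{2\bar b,\bar a+\bar b\}$, that is, $b=z$ or $a+b=2z$. No exponent below $w$ is free, and $L(a)=0$.

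Suppose $b=2a$. The case $w=6a$ is the pattern $(1,2,4,5)$ with $2n\in\{8a,9a\}$, which is excluded in the appendix. Otherwise Lemma~\ref{lem:res} applies. But $a<n$, and $c=2a$ would give $a=1$ or $a=2$. Both alternatives of the lemma fail.

Suppose $b\neq2a$. Then $L(b)=0$, so $b\neq z$ by (\ref{Hz}). Hence $2n=\bar a+\bar b$, and either $\tau(\bar b)=0$ or $\bar b=c$.

In the first case, (\ref{diff}) says that
\[
\frac{\tau(\bar\chi)-\tau(\chi)}{w-2\chi}=\frac{\chi^2\bar\chi}{c\,(w-2\chi)}
\]
takes the same value at $\chi=a$ and $\chi=b$. This is impossible, since the right side is strictly increasing on $(0,w/2)$. In the second case $\tau(b)=-b^2$, and $B(b,\bar a)=0$ gives $\bar a=2b$. Then $\bar a+\bar b=2\bar c+c=2n+2\neq2n$.

Together with the appendix, this proves the theorem. \qed

\section{Comments and conclusions}\label{sec:end}

We have found all the charged solutions of the form (\ref{ansatz}) for $D\geq5$ and $z>1$. The list has three consequences.

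First, for $\kappa>0$ the only black holes are those of families I--IV. The list of black holes in \cite{BH} is therefore complete for this sign, although family VI, and family VII with $4\mu_2>\mu_1^2$, provide further horizonless solutions. For $\kappa<0$ there is an additional family of black holes in each dimension $5\leq D\leq19$, and none for $D\geq20$.

Second, no charged solution has a degenerate horizon. The two horizons of family V never merge, and those of family VII merge only when $Q=0$.

Third, the mass and the charge are never independent. Family VII is the only one with two integration constants, and its mass vanishes. A black hole with independent mass and charge, or a charged one with zero temperature, must therefore lie outside the ansatz.

Our proof does not cover $D=3,4$, exponents $z\leq1$, or theories without the Einstein-Hilbert term. We have not studied the stability of the new black holes.

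\appendix*
\section{The commensurate patterns}

Let $a$ be the smallest mode, and let $\tilde x$ belong to the roots that are not conjugate to it. Put $\omega=w/a$, $\xi=\tilde x/a^2$, $\nu=n/a$ and $y=z/a=\omega-\nu$. The sum of the conjugate modes fixes $\omega$, and $2n$ must be an exponent of (\ref{exp}). This leaves the following possibilities, subject to $2\nu\neq\omega$ and $\nu<\omega$.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
Modes & $(\omega,\xi)$ & Values of $\nu$\\\hline
$(1,2,3)$ & $(4,4),\ (5,6)$ & $2\nu=1,\dots,6$\\
$(1,2,4)$ & $(3,-4),\ (5,6),\ (6,8)$ & $2\nu=1,\dots,6,8$\\
$(2,3,4)$ & $(5/2,1),\ (3,9/4),\ (7/2,3)$ & $4\nu=2,\dots,8$\\
$(1,2,3,4)$ & $(5,6)$ & $2\nu=1,\dots,8$\\
$(2,3,4,5)$ & $(7/2,3)$ & $4\nu=2,\dots,10$\\
$(3,4,5,6)$ & $(3,20/9)$ & $6\nu=3,\dots,12$\\
$(1,2,4,5)$ & $(6,8)$ & $2\nu=8,9$\\\hline
\end{tabular}
\end{center}

\subsection{The case $a\neq2n$}

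Here we need $H(a)=0$. Since $a<w/2$, we have $2Z+x>0$, so $H$ decreases with $\tilde x$. For $\tilde x\geq x$, that is $\xi\geq\omega-1$, it follows that
\[
H(a)\leq-x\,[4z+nz+2n+2a(n-a)]+4z(z-1)\,[(z-a)^2-n(z+a-2)].
\]
The first bracket is positive for all these entries. Because $a\geq3/\nu$, the second bracket is nonpositive whenever
\[
3\nu(y+1)-3(y-1)^2-2\nu^2\geq0 .
\]
At fixed $\omega$ the left side is concave in $\nu$, so it suffices to check endpoints. This gives $H(a)<0$ in the following ranges.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\omega$ & $3$ & $7/2$ & $4$ & $5$ & $6$\\\hline
$\nu$ & $[2/3,2]$ & $[1,5/2]$ & $[3/2,3]$ & $[2,7/2]$ & $[5/2,4]$\\\hline
\end{tabular}
\end{center}
The entry $\omega=5$, $\nu=4$ has $a=z$ and is excluded by (\ref{Hz}).

For the other entries we expand $H$. With $\eta=\omega-1$,
\begin{align*}
H(a)/a^2={}&\big\{2y[\eta(\eta+\nu)+2y^2(\eta-2\nu)]-\eta(\eta+2y^2+3\nu y)-\xi(4y^2+2\nu y-4y+\eta)\big\}a^2\\
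&+\big\{4y^2(4\nu-\eta)-2\eta^2+2\xi(y-1)\big\}a-8\nu y .
\end{align*}
Up to a nonzero factor, the resulting polynomials are:
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}\hline
$(\omega,\xi)$ & $\nu$ & Polynomial & $(\omega,\xi)$ & $\nu$ & Polynomial\\\hline
$(4,4)$ & $1$ & $21a^2-17a+12$ & $(3,-4)$ & $1$ & $3a^2+a-1$\\
$(5,6)$ & $1$ & $30a^2+a-8$ & $(3,-4)$ & $2$ & $3a^2+4a-4$\\
$(5,6)$ & $3/2$ & $99a^2-64a+28$ & $(3,-4)$ & $5/2$ & $9a^2+4a-10$\\
$(6,8)$ & $1$ & $345a^2-43a-20$ & $(5/2,1)$ & $3/4$ & $159a^2-164a+112$\\
$(6,8)$ & $3/2$ & $163a^2+348a-216$ & $(5/2,1)$ & $1$ & $75a^2-76a+48$\\
$(6,8)$ & $2$ & $321a^2-190a+64$ & $(5/2,1)$ & $3/2$ & $9a^2-9a+8$\\
$(6,8)$ & $9/2$ & $929a^2-300a+216$ & $(5/2,1)$ & $7/4$ & $297a^2-236a+336$\\
$(7/2,3)$ & $3/4$ & $99a^2-140a+176$ & $(5/2,1)$ & $2$ & $6a^2-a+8$\\\hline
\end{tabular}
\end{center}
The polynomial with $\nu=9/2$ has no real root. In every other entry $a=n/\nu\geq1$, and the polynomial is positive there.

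\subsection{The case $a=2n$}

Now $z=(2\omega-1)n\geq4n$. Let $t'<t$ be the two largest modes. In every pattern $c>t$ and $2t$ is not free, so $\tau(t)=0$. Also $\sigma=t+t'\geq w$.

Suppose $\sigma>w$. Equations (\ref{diff}) and (\ref{NC}) give
\[
X\,\frac{\tau(t)-\tau(t')}{t-t'}=(\sigma-w)(x+\tilde x+2z^2)+n\,[4z(z-1)-x-\tilde x].
\]
Since $-8n^2\leq x+\tilde x\leq w^2/2$, both $X$ and the right side are positive. Hence $\tau(t')<0$, and
\[
B(t',t)=(w-\sigma)(t-t')^2+(c-t)\tau(t')<0 .
\]
This is impossible, because $\sigma$ arises only once and is not free.

If $\sigma=w$, then $(z,t)$ is $(9n,6n)$, $(11n,8n)$ or $(6n,4n)$. In these three cases, $U(t)$ is larger than
\[
444n^3(z-1)-1008n^4,\qquad644n^3(z-1)-1540n^4,\qquad120n^3(z-1)-300n^4,
\]
respectively. All three are positive, which contradicts $\tau(t)=0$.

\end{document}
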